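# Nested Satisfiability by Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knuth's theorem that nested clauses can be tested for satisfiability in linear time is given a short proof. Two table lookups show that either a whole clause or one of its literals may be deleted, so no record of partly satisfied clauses is needed.

&nbsp;

Take the integers $1,\ldots,n$ as boolean variables. The *literals* on a variable $x$ are $x$ and its negation $-x$, so the variable of a literal $\sigma$ is $|\sigma|$. A *clause* is a set of literals whose variables are distinct, and we list it by increasing variable. A set of clauses is *satisfiable* if some truth assignment makes at least one literal of every clause true.

We use the terminology of Knuth [5]. A variable is *interior* to a clause $C$ if it lies strictly between two variables of $C$, whether or not it occurs in $C$. Clause $C$ *straddles* clause $C'$ if some variable of $C'$ is interior to $C$. A set of clauses is *nested* if no two of them straddle each other. For example,
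$$\{1,-2\}\qquad\{-3,-4\}\qquad\{1,2,3,4\}$$
are nested, but they would cease to be so if $\{1,3\}$ were added.

Lichtenstein's work [7] shows that satisfiability is NP-complete for the union of two nested sets. Knuth showed that a single nested set can be handled in linear time. His algorithm keeps a list of variables, with a four-bit table between each two neighbors. It treats each clause by sweeping a second, three-valued table across the list, to record whether the part of the clause seen so far can be satisfied. Linear algorithms for more general problems were announced by Hansen, Jaumard, and Plateau [4] and by Pretolani [10]; I know these two papers only from their abstracts. Another route goes through the fact that nested clauses have incidence graphs of treewidth at most three [1; see also 3], followed by dynamic programming that again records which clauses have been satisfied [11].

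The proof below keeps Knuth's list and his four-bit tables, but it needs no second table and no tree decomposition. It simplifies the problem by three constant-time operations, and it never has to describe which subformula a table represents. No outside result is used.

**1. Order of the clauses.** The input convention of [5] is that the clauses $C_1,\ldots,C_m$ arrive in an order such that
$$\text{no variable interior to a clause occurs in a later clause.}\tag{$*$}$$
In other words, each clause comes after all the clauses it straddles. We shall prove the following.

> **Theorem** (Knuth). *If $m$ nested clauses on $n$ variables are given in an order satisfying $(*)$, each listed by increasing variable, then their satisfiability can be decided in $O(m+n)$ steps on a RAM.*

If a variable occurs in a clause and is neither first nor last there, then by $(*)$ this is its final occurrence. So the clauses contain at most $2m+n$ literals altogether.

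We may suppose that $n\ge2$ and that every clause has at least two literals. Shorter clauses are dealt with in Section 3.

(The theorem takes the order as given, but it is also easy to find one. Suppose that $C$ has extreme variables $u<v$, and that it straddles $C'$ in a nested set. Then $C'$ has no variable outside $[u,v]$, or else $u$ or $v$ would be interior to $C'$. If $C'$ also has extremes $u$ and $v$, then $C'$ has at least three literals, while $C$ has only two because a third would be interior to $C'$. Hence a bucket sort on $v-u$, with two-literal clauses placed last in each bucket, achieves $(*)$ in $O(m+n)$ steps.)

**2. A deletion algorithm.** We maintain an increasing list of *live* variables, linked by an array $\mathit{next}$, and a list of *pending* clauses on live variables. Each live $x<n$ has a *table*
$$T_x\subseteq\{x,-x\}\times\{y,-y\},\qquad\text{where } y=\mathit{next}[x].$$
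An assignment *obeys* $T_x$ if its true literals on $x$ and $y$ form a pair in $T_x$. A *solution* is an assignment to the live variables that obeys every table and satisfies every pending clause.

At the start all variables are live, all clauses are pending, and every table contains all four pairs. Thus a solution exists if and only if the input is satisfiable. None of the following three operations changes whether a solution exists.

*Splicing.* Let $u,x,v$ be consecutive live variables, where $x$ occurs in no pending clause. Remove $x$ and its table from the list, and replace $T_u$ by
$$T_u\circ T_x=\{(\alpha,\gamma)\mid(\alpha,\beta)\in T_u\text{ and }(\beta,\gamma)\in T_x\text{ for some }\beta\}.$$
Only $T_u$ and $T_x$ constrained $x$, and the new table says precisely that some value of $x$ obeys them both.

*Absorbing.* Let $\{\sigma,\tau\}$ be a pending clause on consecutive live variables. Delete the clause, and remove $(-\sigma,-\tau)$ from $T_{|\sigma|}$. The solutions stay the same.

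*Pruning.* Let a pending clause $C$ contain literals $\sigma,\tau,\rho$ on three consecutive live variables, where $|\tau|$ occurs in no other pending clause. If
$$(-\sigma,\tau)\in T_{|\sigma|}\quad\text{and}\quad(\tau,-\rho)\in T_{|\tau|},\tag{$**$}$$
delete the clause $C$. Otherwise delete the literal $\tau$ from $C$.

To justify pruning, suppose first that $(**)$ holds, and take a solution of everything except $C$. If it makes $\sigma$ or $\rho$ true, it already satisfies $C$. If it makes both false, set $\tau$ true. Now $C$ is satisfied, the two tables involving $|\tau|$ are obeyed by $(**)$, and nothing else involves $|\tau|$. So $C$ may be deleted. Suppose next that $(**)$ fails. Then the tables do not allow $\tau$ to be true while $\sigma$ and $\rho$ are both false. So an assignment that obeys them satisfies $C$ if and only if it satisfies $C\setminus\{\tau\}$.

To *join* live variables $u<v$ means to splice out $\mathit{next}[u]$ repeatedly until $\mathit{next}[u]=v$. The algorithm is this:

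> While clauses are pending, let $C$ be the first of them, and let $\sigma,\tau$ be its first two literals. Join $|\sigma|$ and $|\tau|$. If $C$ has no further literal, absorb it. Otherwise let $\rho$ be its third literal, join $|\tau|$ and $|\rho|$, and prune.
>
> When no clause is pending, join $1$ and $n$. Answer "satisfiable" if and only if $T_1$ is nonempty.

Every operation is legal when it is used. Deleting clauses or literals preserves $(*)$, so a variable interior to $C$ occurs in no other pending clause. This applies to $|\tau|$ when we prune. It also applies to each variable spliced out in the loop, and such a variable is absent from $C$ itself because it lies between two successive variables of $C$. At the end, $T_1$ is the only constraint left, so the answer is correct.

Each operation takes constant time. A splice removes one of the $n$ variables, while absorbing and pruning remove at least one of the at most $2m+n$ literals. The total time is therefore $O(m+n)$, and the theorem is proved. ∎

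In the example above, absorbing the first two clauses removes $(-1,2)$ from $T_1$ and $(3,4)$ from $T_3$. Since $(-1,2)\notin T_1$, pruning shortens $\{1,2,3,4\}$ to $\{1,3,4\}$. Splicing out $2$ gives $T_1$ all four pairs. Now $(-1,3)\in T_1$ and $(3,-4)\in T_3$, so the second pruning deletes the clause, and the final join reports that the input is satisfiable.

**3. Implementation details.** Each table is stored as four bits, indexed by the signs of the two literals. As in [5], clause $i$ occupies positions $\mathit{start}[i]$ through $\mathit{start}[i+1]-1$ of an array $\mathit{lit}$. What remains of the current clause is always its first literal together with a final segment, so deleting $\tau$ merely advances an index. The complete program follows.

```
procedure join(u,v):
    while next[u] ≠ v do
        x ← next[u];  T[u] ← T[u] ∘ T[x];  next[u] ← next[x]

for x ← 1 to n−1 do  next[x] ← x+1;  T[x] ← all four pairs
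for i ← 1 to m do
    σ ← lit[start[i]];  last ← start[i+1]−1
    for j ← start[i]+1 to last do
        τ ← lit[j];  join(|σ|,|τ|)
        if j = last then remove (−σ,−τ) from T[|σ|]
        else
            ρ ← lit[j+1];  join(|τ|,|ρ|)
            if (−σ,τ) ∈ T[|σ|] and (τ,−ρ) ∈ T[|τ|] then leave the loop on j
join(1,n);  return T[1] ≠ ∅
```

An empty clause makes the input unsatisfiable at once. A unit clause $\{\sigma\}$ is disposed of before the main loop, by removing the pairs that contain $-\sigma$ from a table involving $|\sigma|$. If $n<2$, add unused variables.

A satisfying assignment can also be found in linear time. Save the tables discarded by splicing, choose a pair from the final $T_1$, and undo the operations in reverse order. When a splice is undone, give $x$ a value that obeys its two old tables. When a clause deleted by pruning is restored, set $\tau$ true if $\sigma$ and $\rho$ are both false.

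**Concluding remarks.** Splicing is the usual composition of binary constraints [8], and it is implicit in Knuth's table update. The two outcomes of pruning are also familiar separately. If each pair missing from a table is read as a two-literal clause, then deleting $C$ is the removal of a blocked clause [6], and deleting $\tau$ is self-subsuming resolution [2]. Ordyniak, Paulusma, and Szeider [9] used a related idea for $\beta$-acyclic formulas, eliminating variables whose resolvents are all subsets of a parent clause.

What appears to be new is that, for nested clauses, one of the two deletions is always available, and that two bits tell us which. Knuth remarked that his method amounts to exchanging each clause for one with two literals. Here that happens in the plainest sense: every clause is either discarded or cut down to its own first and last literals.
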